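\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}_*}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}
\renewcommand{\phi}{\varphi}
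\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cre}{cr}

\begin{document}

\title[The Johnson filtration and stable homotopy]{The Johnson filtration and the stable homotopy type of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R80, 57K20, 55P42, 55P65}

\begin{abstract}
Let $F_n(S)$ be the space of $n$ distinct ordered points on an oriented surface $S$ of finite type, and let $\mathcal{J}(i)$ be the Johnson filtration of its mapping class group. We prove that $\mathcal{J}(i)$ acts trivially on $E_i(F_n(S))$ for every connective spectrum $E$ and every $n$, and that each element of $\mathcal{J}(n)$ acts on the suspension spectrum of $F_n(S)$ by a map equivariantly homotopic to the identity. This lifts a theorem of Bianchi, Miller and Wilson from the integers to the sphere spectrum, with no loss in the index and no prime inverted. We also characterise $\mathcal{J}(n)$ as the group of mapping classes that no $n$-excisive functor to spectra can detect.
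\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
This paper concerns the action of mapping class groups on the stable homotopy types of configuration spaces. Let $S$ be the complement of a finite, possibly empty, set in a closed connected oriented surface. The mapping class group $\Gamma(S)$ acts up to homotopy on
\[
F_n(S)=\{(z_1,\dots,z_n)\in S^n \mid z_j\neq z_k \text{ whenever } j\neq k\},
\]
compatibly with the free action of the symmetric group $\fS_n$. We write $\cJ_S(i)\subset\Gamma(S)$ for the Johnson filtration (Definition \ref{defn:johnson}).

For a surface with one boundary component, Bianchi, Miller and Wilson \cite[Theorem 1.2]{BMW} proved that the $i$\textsuperscript{th} Johnson subgroup acts trivially on $H_i(F_n;\Z)$ and $H^i(F_n;\Z)$. A map that is the identity on homology can still act nontrivially on stable homotopy groups, bordism or $K$-theory. This suggests the following question.

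\begin{question}
Can a generalised homology theory of $F_n(S)$ see deeper into the Johnson filtration than the theorem of Bianchi--Miller--Wilson allows for ordinary homology?
\end{question}

Our main theorem says that it cannot. By an $\fS_n$-spectrum we mean a spectrum with an action of $\fS_n$, that is, a Borel equivariant spectrum.

\begin{thm}\label{thm:main}
Let $n,i\ge0$ and let $\phi\in\cJ_S(i)$.
\begin{enumerate}
\item Let $K$ be a free $\fS_n$-CW complex of dimension at most $i$, and let $u\colon K\to F_n(S)$ be an equivariant map. Then $\Si_+(F_n(\phi)\circ u)$ and $\Si_+u$ are homotopic as maps of $\fS_n$-spectra.
\item If $i\ge n$, then $\Si_+F_n(\phi)$ is homotopic to the identity of $\Si_+F_n(S)$ as a map of $\fS_n$-spectra.
\end{enumerate}
\end{thm}

Equivariance lets us treat ordered, unordered and labelled configurations together. In the next statement these are the cases $X=\fS_n$, $X=*$ and $X=Z^n$.

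\begin{cor}\label{cor:main}
Let $n,i\geq0$, let $X$ be an $\fS_n$-space, and put $C=F_n(S)\times_{\fS_n}X$.
\begin{enumerate}
\item The group $\cJ_S(i)$ acts trivially on $E_i(C)$ for every connective spectrum $E$, and on $H^i(C;A)$ for every abelian group $A$.
\item The group $\cJ_S(n)$ acts trivially on $E_*(C)$ and $E^*(C)$ for every spectrum $E$.
\end{enumerate}
\end{cor}

For example, $\cJ_S(i)$ acts trivially on the $i$\textsuperscript{th} stable homotopy group of $F_n(S)$, and $\cJ_S(n)$ acts trivially on the real and complex $K$-theory of $F_n(S)/\fS_n$. The case of a once-punctured surface with $X=\fS_n$ and integer coefficients contains \cite[Theorem 1.2]{BMW}. The index cannot be lowered, by a theorem of Bianchi--Stavrou \cite{BS}.

The proof rests on a description of the Johnson filtration in terms of Goodwillie calculus.

\begin{thm}\label{thm:excisive}
Let $\hM$ be a closed oriented surface of genus $g\ge1$, let $\phi$ be an orientation-preserving diffeomorphism of $\hM$ fixing a basepoint $p_0$, and let $n\ge1$. The following are equivalent.
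\begin{enumerate}
\item The class of $\phi$ lies in $\cJ_{\hM\setminus p_0}(n)$.
\item For every $n$-excisive functor $\Phi$ from finite pointed spaces to a stable $\infty$-category, $\Phi(\phi)$ is homotopic to the identity of $\Phi(\hM)$.
\item The same holds for every $n$-excisive functor to spectra.
\end{enumerate}
\end{thm}

These results concern one mapping class at a time, and we do not claim that the homotopies can be chosen coherently. Nor do we determine the full kernel of the action on $\Si_+F_n(S)$. See Subsection \ref{subsec:questions}.

\subsection{Relationship to earlier work}
Moriyama \cite{Moriyama} identified the Johnson subgroups with the kernels of the actions on certain relative homology groups of configuration spaces. The proof in \cite{BMW} builds a cellular chain complex out of these groups. Looijenga--Stavrou \cite{LS} extended the theorem of \cite{BMW} to surfaces with several punctures and to closed surfaces. They also disproved the conjecture of \cite{BMW} on the kernel of the action. This kernel has since been studied by Stavrou \cite{Stavrou}, and Dupont--Hain \cite{DH} bound the action from both sides using Hodge theory. Krannich--Kupers \cite{KK} define a filtration by embedding calculus in $H\Z$-modules and show that it is contained in the Johnson filtration. All of these results are about ordinary (co)homology or chains.

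We use Atiyah duality to describe $\Si_+F_n(S)$ in terms of the one-point compactification of $S$. This is the idea behind the stable homotopy invariance of configuration spaces; see Aouina--Klein \cite{AK}, Knudsen \cite{Knudsen} and especially Malin \cite{Malin}. Filtering configurations by the number of points outside a disc is taken from \cite{BMW}. The relation between the Goodwillie tower and the lower central series is due to Biedermann--Dwyer \cite{BD}. The splitting of the tower of a wedge is due to Brantner--Heuts \cite{BH}, following work of Arone--Kankaanrinta \cite{ArK} on its layers.

\subsection{Proof sketch and paper outline}
Let $P_n$ be the $n$\textsuperscript{th} Goodwillie approximation of the identity. The effect of a map $Y'\to Y$ on an $n$-excisive functor depends only on the composite $Y'\to P_nY$. If $Y$ is a wedge of circles, $\pi_1P_nY$ is free nilpotent of class $n$. Hence an element of the $n$\textsuperscript{th} Johnson subgroup becomes homotopic to the identity on the $1$-skeleton of the surface. The difficulty is the $2$-cell, which carries an obstruction in the $2$-torsion group $\pi_2P_nY$. For odd $n$ we show that the obstruction vanishes. For even $n$ it can be nonzero, and we show that functors to a stable $\infty$-category do not detect it. This dependence on parity resembles that of the higher Sato--Levine invariants of Conant--Schneiderman--Teichner \cite{CST}, although we do not use their results.

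Section \ref{sec:prelim} collects background. Section \ref{sec:wedge} computes $\pi_2P_nY$ and studies the action of $\pi_1Y$ on it. Section \ref{sec:key} treats the obstruction, for surfaces with one boundary component. Section \ref{sec:closed} passes to closed surfaces and proves Theorem \ref{thm:excisive}. Section \ref{sec:conf} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:sharp} discusses sharpness.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Johnson filtration}
We index the lower central series of a group $H$ as in \cite{BMW}: $\gamma_0H=H$ and $\gamma_{i+1}H=[H,\gamma_iH]$. Our commutators are $[x,y]=xyx^{-1}y^{-1}$. We write $S^+$ for the one-point compactification of $S$, based at infinity. If $S$ is closed, this is $S$ with a disjoint basepoint.

\begin{defn}\label{defn:johnson}
Let $S=\hM\setminus\bp$, where $\hM$ is a closed connected oriented surface and $\bp$ is finite. Let $\Gamma(S)$ be the group of isotopy classes of orientation-preserving diffeomorphisms of the pair $(\hM,\bp)$. If $\bp\neq\emptyset$, then, following \cite{LS}, we let $\cJ_S(i)$ be the kernel of the action of $\Gamma(S)$ on $\pi_1(S^+)/\gamma_i\pi_1(S^+)$. If $\bp=\emptyset$, we let $\cJ_S(i)$ be the kernel of the outer action on $\pi_1(S)/\gamma_i\pi_1(S)$.
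\end{defn}

Unless stated otherwise, $\hM$ has genus $g\ge1$. We write $\hM=\M\cup D^2$, where $\M$ has one boundary component $\del\M=S^1$, and we take the basepoint $p_0$ on $\del\M$. The group $\pi=\pi_1\M$ is free on generators $a_1,b_1,\dots,a_g,b_g$, and the boundary represents $c=[a_1,b_1]\cdots[a_g,b_g]$. We put $\hpi=\pi_1\hM$. The Johnson subgroup $\cJ(i)\subset\Gamma(\M,\del\M)$ of \cite{BMW} is the kernel of the action on $\pi/\gamma_i\pi$. It maps into $\cJ_S(i)$ when $S$ is the interior of $\M$.

\subsection{Excisive functors}
We work with $\infty$-categories, so limits, colimits and uniqueness are meant in the homotopical sense. Let $\cS$ be the $\infty$-category of finite pointed spaces and $\cU$ that of finite spaces under $S^1$. Thus $\M\in\cU$. Objects of $\cU$ are pointed by the image of $p_0$. For $Y\in\cU$ and $Z\in\cS$ we have $Y\vee Z\in\cU$; taking $Y=*$ lets us regard $Z$ as an object of $\cU$. We put $\widehat Y=Y\cup_{S^1}D^2\in\cS$, and $Q=\Oi\Si$.

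A functor is \emph{$n$-excisive} if it takes strongly cocartesian $(n+1)$-cubes to cartesian cubes. This property is preserved by finite limits of functors, and by precomposition with a functor that preserves pushouts. When the target is stable, it is also preserved by finite colimits and by extensions. We use the following facts from \cite{Goodwillie}; see also \cite[Section 6.1]{Lurie}.

\begin{enumerate}
\item[(C1)] A functor $F$ from $\cS$ or $\cU$ to spaces, pointed spaces or spectra has a universal map $F\to P_nF$ to an $n$-excisive functor. The construction $P_n$ commutes with finite limits, with $\Oi$, and with precomposition by functors preserving pushouts and the final object.
\item[(C2)] Let $F\to F'$ be a map of functors on $\cS$. Suppose there is a constant $d$ such that $F(W)\to F'(W)$ is $((n+1)k-d)$-connected whenever $W$ is $k$-connected and $k$ is large. Then $P_nF(W)\to P_nF'(W)$ is an equivalence for every $W$, connected or not \cite[Proposition 1.6]{Goodwillie}.
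\item[(C3)] Let $n\geq1$ and let $F$ be a functor from $\cS$ to pointed spaces or spectra. The fibre $D_nF$ of $P_nF\to P_{n-1}F$ is $n$-homogeneous. The functor $\Oi$ is an equivalence from $n$-homogeneous functors with values in spectra to those with values in pointed spaces \cite[Theorem 2.1]{Goodwillie}. In particular, natural maps between the latter are infinite loop maps.
\item[(C4)] For the identity functor we write $\iota\colon Y\to P_nY$ and $\nu\colon D_nY\to P_nY$ for the natural maps, and $D_nY=\Oi\bD_nY$. The map $P_nY\to P_{n-1}Y$ is naturally a principal fibration with fibre $D_nY$ \cite[Lemma 2.2]{Goodwillie}. If $Y$ is $k$-connected with $k\geq1$, then $\iota$ is $(n+1)k$-connected. We have $P_1Y=QY$ and $\bD_2Y=\Sigma^{-1}(\Si Y\wedge Y)_{h\fS_2}$. In general $\bD_nY=(\del_n\wedge Y^{\wedge n})_{h\fS_n}$ for an $\fS_n$-spectrum $\del_n$.
\end{enumerate}

\subsection{Maps out of \texorpdfstring{$\M$}{M}}\label{subsec:obstruction}
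For a space $T$ under $S^1$, let $\Map_\del(\M,T)$ be the space of maps under $S^1$. All maps and homotopies out of $\M$ are taken in this space. Given $f\colon\M\to T$ and $o\in\pi_2T$, let $f\#o$ be obtained from $f$ by adding $o$ on the $2$-cell. Since $\M$ is built from $\del\M$ with $2g$ one-cells and one two-cell, and $H^2(\M,\del\M;\pi_2T)$ is the group of coinvariants, obstruction theory gives:
\begin{enumerate}
\item[(O1)] If $f$ and $f'$ agree on $\pi_1$, then $f'\simeq f\#o$ for some $o$.
\item[(O2)] If $o$ is a sum of elements $(x-1)o'$ with $x\in f_*\pi$ and $o'\in\pi_2T$, then $f\#o\simeq f$.
\end{enumerate}

Identify $\hM$ with $\M/\del\M$. By (C4), the space $\Map_*(\hM,D_nY)$ acts on $\Map_\del(\M,P_nY)$ for $Y\in\cU$. We write this action as $f\cdot\delta$. Two maps are homotopic after projection to $P_{n-1}Y$ exactly when they differ, up to homotopy, by some $\delta$. On fundamental groups,
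\[
(f\cdot\delta)_*(x)=f_*(x)\,\nu_*\delta_*(x).
\]
Let $\epsilon\colon\hM\to S^2$ collapse the $1$-skeleton. For $o\in\pi_2D_nY$ we have
\begin{equation}\label{eq:topcell}
f\cdot(o\epsilon)\simeq f\#\nu_*o.
\end{equation}

\subsection{Extended functoriality}\label{subsec:functoriality}
Let $\cC$ be a stable $\infty$-category and let $G\colon\cU\to\cC$ be $n$-excisive. The mapping spectrum
\[
\bG(Y)=\map_{\cC}(G(\M),G(Y))
\]
is an $n$-excisive functor of $Y$. By (C1), the $n$-excisive approximation of $\Map_\del(\M,-)$ is $\Map_\del(\M,P_n(-))$. The map $f\mapsto G(f)$ therefore extends uniquely to a natural map
\[
\Map_\del(\M,P_nY)\longrightarrow\Oi\bG(Y).
\]
So any $\psi\colon\M\to P_NY$ with $N\ge n$ induces a map $G(\psi)\colon G(\M)\to G(Y)$. It depends only on the projection $\psi_n\colon\M\to P_nY$, and $G(\iota f)=G(f)$. The same construction applies to any object of $\cU$ in place of $\M$, and to $n$-excisive functors on $\cS$. It has two further properties.
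\begin{enumerate}
\item[(F1)] If $q\colon G\to G'$ is a map of $N$-excisive functors, then $q\circ G(\psi)\simeq G'(\psi)\circ q$.
\item[(F2)] Suppose $G(Y)=\Phi(\widehat Y)$ for an $N$-excisive functor $\Phi$ on $\cS$. Let $\widehat\psi\colon\hM\to P_N\widehat Y$ be given by $\psi$ on $\M$ and by $\iota$ on $D^2$. Then $G(\psi)\simeq\Phi(\widehat\psi)$.
\end{enumerate}
In each case the two sides are natural maps from $\Map_\del(\M,P_NY)$ to an $N$-excisive functor of $Y$. They agree on $\Map_\del(\M,Y)$, so they agree by (C1).

\section{The Goodwillie tower of a wedge of circles}\label{sec:wedge}

\subsection{One circle}
\begin{lem}\label{lem:circle}
For $k\ge1$ the map $S^1\to P_kS^1$ is an isomorphism on $\pi_1$. The group $\pi_2P_1S^1\cong\Z/2$ is generated by $\eta$. For $k\ge2$, the group $\pi_2P_kS^1$ is zero and $\pi_1D_kS^1$ is finite.
\end{lem}
\begin{proof}
We use the description of the layers due to Arone--Mahowald \cite{AM} and Arone--Dwyer, as recalled in \cite[Sections 1.1 and 1.5]{Kuhn}. For $k\geq2$ the space $D_kS^1$ is contractible unless $k=p^j$ is a prime power, and then it is $(2p^j-2j-2)$-connected. It is thus $2$-connected for $k\ge3$, so it suffices to treat $k=2$.

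We have $D_2S^1\simeq Q\R P^\infty$. The connecting map $\pi_{m+1}QS^1\to\pi_mQ\R P^\infty$ is injective at the prime $2$ for $m\ge1$. This is a form of the Kahn--Priddy theorem, and is contained in \cite[Theorem 1.10]{Kuhn}. For $m=1,2$ both groups are $\Z/2$, so the connecting map is bijective. The long exact sequence of $D_2S^1\to P_2S^1\to QS^1$ finishes the proof.
\end{proof}

\subsection{The Hilton--Milnor splitting}
Let $Y=S^{d_1+1}\vee\dots\vee S^{d_r+1}$ with all $d_j\ge0$. A \emph{word} is an iterated commutator in letters $x_1,\dots,x_r$. We write $|v|$ for the number of letters of a word $v$, and $d(v)$ for the sum of the corresponding $d_j$. Iterated Samelson products give a map
\[
v\colon S^{d(v)}\wedge W^{\wedge|v|}\longrightarrow\Omega(Y\wedge W),
\]
natural in $W\in\cS$. We reserve the letter $w$ for Hall's basic commutators, ordered by nondecreasing length.

The next statement is a version of \cite[Theorem 2.5]{BH}. We recall the proof because we need to allow $d_j=0$.

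\begin{prop}\label{prop:HM}
The basic commutators induce an equivalence of towers
\[
\prod_{|w|\le n}\Omega P_{\lfloor n/|w|\rfloor}S^{d(w)+1}\overset{\simeq}{\longrightarrow}\Omega P_nY.
\]
On the $n$\textsuperscript{th} layers it is an equivalence of infinite loop spaces.
\end{prop}
\begin{proof}
Extend each $w$ to a loop map and multiply these in order. For $N\ge n$ this gives a natural map
\[
\prod_{|w|\le N}\Omega(S^{d(w)+1}\wedge W^{\wedge|w|})\longrightarrow\Omega(Y\wedge W).
\]
It is a $P_n$-equivalence of functors of $W$, by the Hilton--Milnor theorem \cite[XI.6]{Whitehead} and (C2). By (C1), applying $P_n$ to the target gives $\Omega P_n(Y\wedge W)$.

Put $\ell=|w|$, $k=\lfloor n/\ell\rfloor$ and $Z(W)=S^{d(w)+1}\wedge W^{\wedge\ell}$. Since $(k+1)\ell>n$, the map $Z(W)\to P_k(Z(W))$ is a $P_n$-equivalence by (C2) and (C4). Its target is built by principal fibrations from the functors $\Oi(\del_j\wedge Z(W)^{\wedge j})_{h\fS_j}$ with $j\le k$, which are $j\ell$-excisive. The target is therefore $n$-excisive. So applying $P_n$ to the factor indexed by $w$ gives $\Omega P_k(Z(W))$. Now set $W=S^0$. The statement on layers follows from (C3).
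\end{proof}

\subsection{The first two homotopy groups}
For the rest of this section $Y$ is a wedge of circles and $n\geq1$. If $v$ is a word of length $\ell>n/2$, then $W^{\wedge\ell}\to Q(W^{\wedge\ell})$ is a $P_n$-equivalence by (C2). Hence $\iota v$ extends uniquely to a natural map
\[
\bar v\colon Q(W^{\wedge\ell})\longrightarrow\Omega P_n(Y\wedge W).
\]

\begin{defn}
For $|v|>n/2$, let $e_v\in\pi_2P_nY$ be the image of $\eta\in\pi_1QS^0$ under $\bar v$, evaluated at $W=S^0$.
\end{defn}

By uniqueness, the maps in the tower send $e_v$ to $e_v$. If $|v|>n$, then $P_n$ of $W^{\wedge|v|}$ is contractible, so $v$ dies in $\pi_1P_nY$ and $e_v=0$.

\begin{prop}\label{prop:low}
\leavevmode
\begin{enumerate}
\item The map $\iota$ identifies $\pi_1P_nY$ with $\pi_1Y/\gamma_n\pi_1Y$.
\item The group $\pi_2P_nY$ is a $\Z/2$-vector space with basis $\{e_w\mid n/2<|w|\le n\}$.
\item The kernel of $\nu_*\colon\pi_1D_nY\to\pi_1P_nY$ is finite. The image of $\nu_*\colon\pi_2D_nY\to\pi_2P_nY$ is spanned by the $e_w$ with $|w|=n$.
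\item If $|v|=n$ and $v=\sum_{|w|=n}k_ww$ in $\gamma_{n-1}\pi_1Y/\gamma_n\pi_1Y$, then $e_v=\sum k_we_w$ in $\pi_2P_nY$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is known from \cite{BD}, and here is a short proof. The subgroup $\gamma_n\pi_1Y$ is normally generated by words of length $n+1$, so it dies in $\pi_1P_nY$. The ordered products $\prod_{|w|\le n}w^{k_w}$ exhaust the quotient. They map bijectively onto $\pi_1P_nY$ by Proposition \ref{prop:HM} and Lemma \ref{lem:circle}. The same two results give (2).

By Proposition \ref{prop:HM}, the infinite loop space $\Omega D_nY$ is the product of the spaces $\Omega D_{n/|w|}S^1$ over those $w$ whose length divides $n$. A factor with $|w|=n$ is $QS^0$, and it maps by an equivalence to the corresponding factor of $\Omega P_nY$. Let $B$ be the product of the other factors. By Lemma \ref{lem:circle}, the group $\pi_0B$ is finite and $B\to\Omega P_nY$ is trivial on $\pi_0$ and $\pi_1$. This proves (3), and identifies the kernel there with $\pi_0B$.

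For (4), note that $Q(W^{\wedge n})$ is $n$-homogeneous. So $\bar v$ factors through $\Omega D_n(Y\wedge W)$, by a map which is an infinite loop map by (C3). Let $\tilde v\in\pi_0\Omega D_nY$ be the image of $1\in\pi_0QS^0$. Then $\nu_*\tilde v=v$ and $\nu_*(\eta\tilde v)=e_v$. The difference $\tilde v-\sum k_w\tilde w$ is killed by $\nu_*$, so it lies in $\pi_0B$. Its product with $\eta$ lies in $\pi_1B$, and is thus also killed by $\nu_*$.
\end{proof}

\begin{lem}\label{lem:coinv}
If $|w|>n/2+1$, then $e_w\in\pi_2P_nY$ is a sum of elements $(x-1)o$ with $x\in\pi_1Y$ and $o\in\pi_2P_nY$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq:bracket}
e_{[x,v]}=(x-1)e_v
\end{equation}
for every letter $x$ and every word $v$ of length $\ell>n/2$. There are two natural maps $W\wedge Q(W^{\wedge\ell})\to\Omega P_n(Y\wedge W)$. One is the commutator of $\iota x$ and $\bar v$. The other is the assembly map to $Q(W^{\wedge(\ell+1)})$ followed by $\overline{[x,v]}$. They agree on $W^{\wedge(\ell+1)}$, whose inclusion is a $P_n$-equivalence by (C2), so they are homotopic. At $W=S^0$ the assembly map is the identity. The self-map $y\mapsto xyx^{-1}y^{-1}$ of $\Omega P_nY$ induces $x-1$ on $\pi_1$, and \eqref{eq:bracket} follows.

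We now argue by descending induction on $\ell=|w|$, the case $\ell>n$ being trivial. Let $n/2+1<\ell\le n$. In $\gamma_{\ell-1}\pi_1Y/\gamma_\ell\pi_1Y$, write $w=\sum_j\pm[y_j,v_j]$ with letters $y_j$ and words $v_j$ of length $\ell-1>n/2$. By \eqref{eq:bracket} and Proposition \ref{prop:low}(4), applied to $P_\ell Y$, the element
\[
e_w-\sum_j(y_j-1)e_{v_j}
\]
lies in the kernel of $\pi_2P_nY\to\pi_2P_\ell Y$. By Proposition \ref{prop:low}(2), this kernel is spanned by the $e_{w'}$ with $|w'|>\ell$, and the inductive hypothesis applies to these.
\end{proof}

\section{Excisive functors of a surface with boundary}\label{sec:key}

\begin{defn}
Let $N\ge n$. A map $\psi\colon\M\to P_N\M$ under $S^1$ is \emph{$n$-trivial} if $\psi_n$ induces the quotient map $\pi\to\pi_1P_n\M=\pi/\gamma_n\pi$.
\end{defn}

For instance, $\iota\phi$ is $n$-trivial when $\phi\in\cJ(n)$. The goal of this section is the following theorem.

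\begin{thm}\label{thm:key}
Let $N>n\ge1$, let $\psi\colon\M\to P_N\M$ be $n$-trivial, and let $G$ be an $n$-excisive functor from $\cU$ to a stable $\infty$-category. Then $G(\psi)\simeq\Id$.
\end{thm}

\subsection{Odd degrees}
For odd $n$ a stronger statement holds.

\begin{prop}\label{prop:odd}
Let $n$ be odd and $N>n$. If $\psi\colon\M\to P_N\M$ is $n$-trivial, then $\psi_n\simeq\iota$.
\end{prop}
\begin{proof}
The values of $\psi_{n+1}$ and $\iota$ on each free generator of $\pi$ differ by an element of the kernel of $\pi_1P_{n+1}\M\to\pi_1P_n\M$. Lift these $2g$ differences to $\pi_1D_{n+1}\M$. As this group is abelian, the lifts are realised by a map $\delta\colon\hM\to D_{n+1}\M$. Then $\psi_{n+1}$ and $\iota\cdot\delta$ agree on $\pi_1$. By (O1), $\psi_{n+1}\simeq(\iota\cdot\delta)\#o$ for some $o\in\pi_2P_{n+1}\M$.

Projecting to $P_n\M$ gives $\psi_n\simeq\iota\#\bar o$, where $\bar o$ is the image of $o$. By Proposition \ref{prop:low}(2), $\bar o$ is a sum of classes $e_w$ with $|w|>(n+1)/2$. Since $n$ is odd, this inequality forces $|w|\geq(n+3)/2>n/2+1$. Lemma \ref{lem:coinv} and (O2) now give $\psi_n\simeq\iota$.
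\end{proof}

\subsection{The action of the top layer}
Fix an $n$-excisive functor $G$ as in Theorem \ref{thm:key}. The functor $A(Z)=\Map_*(\hM,D_nZ)$ on $\cS$ is $n$-homogeneous. For a map $f\colon\M\to Y$ in $\cU$, define a pointed map, natural in $Z$, by
\[
\theta_f\colon A(Z)\longrightarrow\Oi\bG(Y\vee Z),\qquad\theta_f(\delta)=G(f\cdot\delta)-G(f).
\]
Here $f$ is regarded as a map to $P_n(Y\vee Z)$, and $\delta$ as a map to $D_n(Y\vee Z)$. The target is $n$-excisive in $Z$. Hence $\theta_f$ factors through
\[
\Theta_f=D_n\theta_f\colon A(Z)\longrightarrow\Oi D_n[\bG(Y\vee-)](Z).
\]
By (C3) this is an infinite loop map. In particular $\Theta_f$ and $\theta_f$ are additive on $\pi_0$. We write $\theta$ and $\Theta$ for the maps associated with $\M\to*$.

\begin{lem}\label{lem:base}
A map $u\colon Y\to Y'$ in $\cU$ induces an equivalence
\[
u_*\colon D_n[\bG(Y\vee-)]\to D_n[\bG(Y'\vee-)],
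\]
and $u_*\Theta_f\simeq\Theta_{uf}$. Consequently, if $\delta\in\pi_0A(Z)$ satisfies $\Theta(\delta)=0$, then $\theta_f(\delta)=0$ for every $f$.
\end{lem}
\begin{proof}
If $Z_\bullet$ is a strongly cocartesian $n$-cube, then $Y\vee Z_\bullet\to Y'\vee Z_\bullet$ is a strongly cocartesian $(n+1)$-cube in $\cU$. The fibre of $\bG(Y\vee-)\to\bG(Y'\vee-)$ is therefore $(n-1)$-excisive, so $D_n$ of it vanishes. The formula follows from naturality in $Y$. For the last statement take $Y'=*$.
\end{proof}

\begin{lem}\label{lem:torsion}
Let $Z$ be a wedge of circles, let $z\in\pi_1D_nZ$ have finite order, and let $\alpha\colon\hM\to S^1$ be a pointed map. Then $\Theta(z\alpha)=0$.
\end{lem}
\begin{proof}
For arbitrary $Z\in\cS$ consider the natural pointed map
\[
\kappa\colon\Omega Z\to\Oi\bG(Z),\qquad\lambda\mapsto G(\lambda\alpha)-G(\mathrm{const}).
\]
By the uniqueness in Subsection \ref{subsec:functoriality}, $P_n\kappa$ is given by the same formula on $\Omega P_nZ$. Hence $z\mapsto\Theta(z\alpha)$ is the map $D_n\kappa$.

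Because its target is $\Oi$ of a spectrum, $\kappa$ factors naturally through $Q\Omega Z$. So $D_n\kappa$ factors through $D_n(Q\Omega)(Z)$, by maps which are additive on $\pi_0$ by (C3). The natural James splitting $\Si\Omega\Sigma W\simeq\bigvee_{k\ge1}\Si W^{\wedge k}$ for connected $W$ gives
\[
D_n(Q\Omega)(\Sigma W)\simeq Q(W^{\wedge n}).
\]
This formula holds for all $W$, since the Goodwillie tower depends only on the values of a functor on connected spaces. When $W$ is a finite set, $\pi_0Q(W^{\wedge n})$ is free abelian, so $z$ maps to zero in it.
\end{proof}

The next lemma covers the one case of the top cell that Lemma \ref{lem:coinv} does not reach. By (C4), the second cross effect of $\bD_2$ is the natural summand $\Sigma^{-1}\Si Z_1\wedge Z_2$ of $\bD_2(Z_1\vee Z_2)$.

\begin{lem}\label{lem:two}
Let $n=2$, and let $o\in\pi_2D_2(S^1\vee S^1)$ lie in the cross effect. Then $\Theta(o\epsilon)=0$.
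\end{lem}
\begin{proof}
Regard $\Theta$ as a map of spectra, precompose with $\epsilon^*$, and take second cross effects. We obtain a natural map
\[
\beta(Z_1,Z_2)\colon\Sigma^{-3}\Si Z_1\wedge Z_2\longrightarrow\cre_2(D_2\bG)(Z_1,Z_2)\simeq\cre_2\bG(Z_1,Z_2).
\]
Both sides are linear in each variable, and the target is a summand of $\bG(Z_1\vee Z_2)$. We show that $\beta(S^1,S^1)$ is null. By linearity its suspension is $\beta(S^1,S^2)$, whose source is the sphere spectrum. Put $Z=S^1\vee S^2$, and let $o_0\in\pi_2D_2Z$ generate the cross effect. It is enough to prove that $\theta(o_0\epsilon)=0$ in $\pi_0\bG(Z)$.

Let $y\in\pi_1Z$ and $s\in\pi_2Z$ be the two inclusions. Proposition \ref{prop:HM} gives
\[
\pi_2P_2Z=\pi_2P_2S^1\oplus\pi_2P_2S^2\oplus\Z,
\]
where the last summand is generated by the Samelson product $(y-1)s$. This summand is the common kernel of the two retractions. So $\nu_*o_0$ is a multiple of $(y-1)s$.

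Choose $\alpha\colon\hM\to S^1$ surjective on $\pi_1$. View it as a map $\M\to S^1$ in $\cU$, where the target has constant structure map. Let $b\colon*\to S^1$ be the inclusion of the basepoint. It is a section of $S^1\to*$ in $\cU$, so Lemma \ref{lem:base} gives $\Theta_\alpha\simeq b_*\Theta$, and hence $\theta_\alpha\simeq b_*\theta$. Now apply the map $(y,\Id)\colon S^1\vee Z\to Z$, which is left inverse to $b\vee\Id$. We get
\[
\theta(o_0\epsilon)=G\bigl(y\alpha\cdot(o_0\epsilon)\bigr)-G(y\alpha).
\]
By \eqref{eq:topcell} and (O2), we have $y\alpha\cdot(o_0\epsilon)\simeq y\alpha\,\#\,\nu_*o_0\simeq y\alpha$ as maps to $P_2Z$. So the right-hand side is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
For odd $n$ the theorem follows from Proposition \ref{prop:odd}. Let $n$ be even. The map $\psi$ is also $(n-1)$-trivial, so $\psi_{n-1}\simeq\iota$ by the same proposition. Hence $\psi_n\simeq\iota\cdot\delta$ for some $\delta\in\pi_0A(\M)$. Define
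\[
\vartheta\colon\pi_0A(\M)\to\pi_0\bG(\M),\qquad\vartheta(\delta')=G(\iota\cdot\delta')-\Id.
\]
This is $\theta_{\Id_\M}$ followed by the fold map $\M\vee\M\to\M$. It is therefore a homomorphism, and by Lemma \ref{lem:base} it vanishes on the kernel of $\Theta$. We must show that $\vartheta(\delta)=0$.

Let $z_1,\dots,z_{2g}\in\pi_1D_n\M$ be the values of $\delta$ on the free generators of $\pi$. Let $\alpha_1,\dots,\alpha_{2g}\colon\hM\to S^1$ represent the dual basis of $H^1(\hM)$. Since $\psi_n$ and $\iota$ agree on $\pi_1$, we have $\nu_*z_j=1$. So $z_j$ has finite order by Proposition \ref{prop:low}(3), and $\vartheta(z_j\alpha_j)=0$ by Lemma \ref{lem:torsion}. The class $\delta-\sum_jz_j\alpha_j$ is null on the $1$-skeleton, so it equals $o\epsilon$ for some $o\in\pi_2D_n\M$. Thus
\[
\vartheta(\delta)=\vartheta(o\epsilon)=G(\iota\#\nu_*o)-\Id.
\]

If $n\ge4$, then $\nu_*o$ is a sum of classes $e_w$ with $|w|=n>n/2+1$, by Proposition \ref{prop:low}(3). Lemma \ref{lem:coinv} and (O2) give $\iota\#\nu_*o\simeq\iota$, as required.

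If $n=2$, decompose $\bD_2\M$ according to a wedge decomposition of $\M$ into circles. By additivity we may assume that $o$ comes either from $\pi_2D_2S^1$ or from the cross effect of two circles. In the first case $\nu_*o=0$, because $\pi_2P_2S^1=0$. In the second case $\Theta(o\epsilon)=0$ by Lemma \ref{lem:two}. In both cases $\vartheta(o\epsilon)=0$. \qed

\section{Passing to the closed surface}\label{sec:closed}

Definition \ref{defn:johnson} involves $\hpi$, whereas Theorem \ref{thm:key} involves the free group $\pi$. In this section we show that a self-map of $\hM$ acting trivially on $\hpi/\gamma_i\hpi$ comes from an $i$-trivial map $\M\to P_N\M$, for $N$ as large as we like.

\subsection{The relation subgroup}
Let $R$ be the kernel of $\pi\to\hpi$, that is, the normal closure of $c$. Put $R_0=R$ and $R_{k+1}=[\pi,R_k]$. Then $R_k\subset\gamma_{k+1}\pi$, and the three subgroups lemma gives $[\gamma_j\pi,R_k]\subset R_{j+k+1}$.

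Let $L=\bigoplus_{\ell\ge1}\gamma_{\ell-1}\pi/\gamma_\ell\pi$ be the free Lie ring, let $\omega\in L_2$ be the class of $c$, and let $\fr$ be the ideal generated by $\omega$. We need the following results of Labute \cite{Labute}.
\begin{itemize}
\item The quotient $L/\fr$ is torsion-free, and is the graded Lie ring of $\hpi$.
\item The ideal $\fr$ is a free graded Lie ring.
\item The module $\fr/[\fr,\fr]$ over the enveloping algebra $U(L/\fr)$ is free on $\omega$.
\end{itemize}
The next lemma is a consequence, by the method of the same paper.

\begin{lem}\label{lem:labute}
For all $k\ge0$ we have $R\cap\gamma_{k+1}\pi=R_k$.
\end{lem}
\begin{proof}
Let $\fr'=\bigoplus_kR_k/R_{k+1}$, with $R_k/R_{k+1}$ in degree $k+2$. Commutators make $\fr'$ a graded Lie ring, and also an $L$-module generated by the class of $c$. The natural map $d\colon\fr'\to L$ respects both structures and has image $\fr$. Moreover $[x,y]=d(x)\cdot y$ for $x,y\in\fr'$.

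It follows that $\fr'/[\fr',\fr']$ is a cyclic $U(L/\fr)$-module whose generator maps to the free generator of $\fr/[\fr,\fr]$. So $d\colon\fr'\to\fr$ is an isomorphism on abelianisations. As $\fr$ is free, $d$ has a graded Lie section. This section is onto on abelianisations, hence onto, because $\fr'$ is positively graded. Thus $d$ is injective. This says that $R_k\cap\gamma_{k+2}\pi=R_{k+1}$ for all $k$, and the lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:hensel}
Let $i\ge1$ and let $\phi_*$ be an endomorphism of $\hpi$ inducing the identity on $\hpi/\gamma_i\hpi$. For every $k\ge i$ there is an endomorphism $h$ of $\pi$ that lifts $\phi_*$, induces the identity on $\pi/\gamma_i\pi$, and satisfies $h(c)\in cR_k$.
\end{lem}
\begin{proof}
Since $\gamma_i\pi\to\gamma_i\hpi$ is onto, there is a lift $h$ inducing the identity on $\pi/\gamma_i\pi$. Then $c^{-1}h(c)\in R\cap\gamma_{i+1}\pi=R_i$, which settles the case $k=i$.

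Suppose that $h(c)=cr$ with $r\in R_k$, and work modulo $R_{k+1}$. There $R_k$ is central, and $R_{k-1}$ commutes with $\gamma_1\pi\supset R$. The commutator thus induces a surjective homomorphism
\[
(\pi/\gamma_1\pi)\otimes(R_{k-1}/R_k)\to R_k/R_{k+1}.
\]
Choose $u_j,v_j\in R_{k-1}$ with $r^{-1}\equiv\prod_j[a_j,v_j][u_j,b_j]$. Put $h'(a_j)=h(a_j)u_j$ and $h'(b_j)=h(b_j)v_j$. Then
\[
[h'(a_j),h'(b_j)]\equiv[h(a_j),h(b_j)]\,[a_j,v_j]\,[u_j,b_j],
\]
so $h'(c)\in cR_{k+1}$. Since $R_{k-1}\subset R\cap\gamma_i\pi$, the map $h'$ retains the other two properties.
\end{proof}

\subsection{Lifting to the Goodwillie tower}
\begin{prop}\label{prop:lift}
Let $N\ge i\ge1$, and let $\phi\colon\hM\to\hM$ be a pointed map inducing the identity on $\hpi/\gamma_i\hpi$. There is an $i$-trivial map $\psi\colon\M\to P_N\M$ such that $\widehat\psi\simeq\iota\phi$ as pointed maps $\hM\to P_N\hM$.
\end{prop}
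\begin{proof}
As $\hM$ is aspherical, the boundary map identifies $\pi_2(\hM,\M)$ with $R$. We claim that the homomorphism
\[
R\cong\pi_2(\hM,\M)\longrightarrow\pi_2(P_N\hM,P_N\M)
\]
kills $R_N$. The group $R_N$ is generated by the elements $[y_1,[y_2,\dots[y_N,r_0]\dots]]$ with $y_j\in\pi$ and $r_0\in R$. Given such an element, choose a map of pairs
\[
(\M\vee D^2,\M\vee S^1)\to(\hM,\M)
\]
that is the identity on $\M$ and sends the new circle $s$ to $r_0$. Our element is the image of the class in $\pi_2(\M\vee D^2,\M\vee S^1)$ with boundary $[y_1,[y_2,\dots[y_N,s]\dots]]$. This boundary dies in $\pi_1P_N(\M\vee S^1)$ by Proposition \ref{prop:low}(1). The inclusion $\M\vee S^1\to\M\vee D^2$ has a homotopy section, so the boundary map
\[
\pi_2\bigl(P_N(\M\vee D^2),P_N(\M\vee S^1)\bigr)\to\pi_1P_N(\M\vee S^1)
\]
is injective. This proves the claim.

Take $h$ as in Lemma \ref{lem:hensel}, with $h(c)=cr$ and $r\in R_N$. Let $\M^1$ be the union of $\del\M$ and the loops $a_j,b_j$. Define $f\colon\M^1\to\M$ by the identity on $\del\M$ and by $h$ on these loops. It sends the attaching loop of the $2$-cell to $r$. Hence it extends to $f\colon\M\to\hM$, with the $2$-cell representing $r\in\pi_2(\hM,\M)$. Extending further by the identity of $D^2$ gives a self-map of $\hM$ inducing $\phi_*$, which is therefore homotopic to $\phi$.

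By the claim, $\iota f$ is homotopic relative to $\M^1$ to a map that factors through some $\psi\colon\M\to P_N\M$. Then $\widehat\psi\simeq\iota\phi$. On $\pi_1$ the map $\psi$ is induced by $h$, so it is $i$-trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:excisive}}
Assume (1). Take $\psi$ as in Proposition \ref{prop:lift}, with $i=n$ and $N=n+1$. The functor $G(Y)=\Phi(\widehat Y)$ is $n$-excisive. By (F2) and Theorem \ref{thm:key},
\[
\Phi(\phi)\simeq\Phi(\widehat\psi)\simeq G(\psi)\simeq\Id.
\]
So (1) implies (2), and (2) contains (3).

Assume (3). For $Z\in\cS$ let $B(Z)\subset Z^n$ be the union of the subspaces $\{z_j=z_{j+1}\}$ for $0\le j\le n$, where $z_0=z_{n+1}=*$. The functor $Z\mapsto\Si(Z^n/B(Z))$ is a finite colimit of functors $\Si_+Z^j$ with $j\le n$ and the zero functor, so it is $n$-excisive. A theorem of Beilinson \cite[Section 3]{DG} gives a natural isomorphism
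\[
H_n(\hM^n,B(\hM);\Q)\cong I/I^{n+1},
\]
where $I$ is the augmentation ideal of $\Q[\hpi]$. So $\phi$ acts trivially on $I/I^{n+1}$. The group $\hpi/\gamma_n\hpi$ is torsion-free by Labute's theorem. By Jennings' theorem on rational dimension subgroups, $x\mapsto x-1$ therefore embeds it in $I/I^{n+1}$. This gives (1). \qed

\section{Configuration spaces}\label{sec:conf}

For $Z\in\cS$ let $\Phi_n(Z)=\Si(Z^{\wedge n}/\Delta)$, where $\Delta$ is the fat diagonal. This is a functor to $\fS_n$-spectra, and $\Phi_n(S^+)=\Si F_n(S)^+$. It is $n$-excisive, because $\Delta$ is a finite homotopy colimit of smash powers $Z^{\wedge j}$ with $j<n$.

\subsection{Duality}
Let $\rho$ be the permutation representation of $\fS_n$ on $\R^n$, and let $(-)^\vee$ denote the Spanier--Whitehead dual. In the next lemma the genus may be $0$.

\begin{lem}\label{lem:duality}
There is an equivalence of $\fS_n$-spectra $\Si_+F_n(S)\simeq S^{2\rho}\wedge\Phi_n(S^+)^\vee$. For $\phi\in\cJ_S(1)$, it identifies $\Si_+F_n(\phi)$, up to equivariant homotopy, with the map induced by the inverse of $\Phi_n(\phi^+)$.
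\end{lem}
\begin{proof}
Let $T$ be the tangent bundle of $F_n(S)$. Atiyah duality is an equivalence $F_n(S)^{-T}\simeq\Phi_n(S^+)^\vee$, natural for diffeomorphisms of $F_n(S)$ (compare \cite{Malin}). Choose a trivialisation $\xi$ of $T\hM\oplus\R$ compatible with the orientation. It gives an equivariant isomorphism $T\oplus\rho\cong3\rho$, and so an equivalence
\[
F_n(S)^{-T}\simeq S^{-2\rho}\wedge\Si_+F_n(S).
\]
This commutes with $\phi$ up to equivariant homotopy as soon as $\phi^*\xi$ is homotopic to $\xi$.

Since $\pi_2SO(3)=0$, homotopy classes of such trivialisations are the same as spin structures on $\hM$. These correspond naturally to quadratic refinements of the intersection form on $H_1(\hM;\Z/2)$ \cite{Johnson}. An element of $\cJ_S(1)$ acts trivially on $H_1(\hM)\subset H_1(S^+)$, so it preserves every one of them.
\end{proof}

\subsection{An \texorpdfstring{$i$}{i}-excisive quotient}
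\begin{prop}\label{prop:quotient}
Let $S$ have any genus and let $i\ge1$. There is a map $q$ of $\fS_n$-spectra with source $\Phi_n(S^+)$ such that:
\begin{enumerate}
\item the fibre of $q$ is nonequivariantly a finite spectrum with cells of dimension at most $2n-i-1$, and it is zero if $i\ge n$;
\item $q\circ\Phi_n(\phi^+)\simeq q$ for every $\phi\in\cJ_S(i)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi\in\cJ_S(i)$. If $\bp\neq\emptyset$, then $\phi$ acts trivially on $H_1(\hM,\bp)$, hence on its quotient $\widetilde H_0(\bp)$. So $\phi$ fixes $\bp$ pointwise. In genus $0$ the surface $\hM$ is simply connected, so the degree one map $\phi$ is homotopic to the identity relative to $\bp$, and we take $q=\Id$. From now on $g\ge1$.

\smallskip\noindent\emph{Construction of $q$.}
Assume first that $\bp=\{p_0,\dots,p_l\}$ is nonempty. Then $S^+\simeq\hM\vee V$, where $V$ is a wedge of $l$ circles $t_1,\dots,t_l$, and $t_j$ corresponds to a path from $p_0$ to $p_j$.

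Model $\cU$ by finite polyhedra $Y$ containing $S^1$ and by continuous maps fixing $S^1$. We extend such maps to $\widehat Y$ by the identity of $D^2$. Let $B_k(Y)\subset\widehat Y^{\wedge n}/\Delta$ consist of the basepoint and the tuples with more than $k$ coordinates in $Y$. This gives a filtration by equivariant cofibrations
\[
*=B_n(Y)\subset B_{n-1}(Y)\subset\dots\subset B_{-1}(Y)=\widehat Y^{\wedge n}/\Delta,
\]
which is continuously functorial in $Y$. Its subquotients are
\begin{equation}\label{eq:strata}
B_{k-1}(Y)/B_k(Y)\cong\bigvee_{\binom nk}(Y^{\wedge k}/\Delta)\wedge F_{n-k}(\mathring D^2)^+.
\end{equation}
Put $G(Y)=\Phi_n(\widehat Y)$ and $G_i(Y)=\Si(B_{-1}(Y)/B_i(Y))$, and let $q\colon G\to G_i$ be the projection. The suspension spectrum of \eqref{eq:strata} is $k$-excisive in $Y$. The functor $G_i$ is an iterated extension of those with $k\le i$, so it is $i$-excisive.

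Evaluate $q$ at $Y=\M\vee V$, which is homotopy equivalent to a graph. Then \eqref{eq:strata} is equivalent to a finite complex of dimension at most $k+2(n-k)=2n-k$. The fibre $\Si B_i(Y)$ of $q$ is built from the subquotients with $k>i$. This proves (1).

\smallskip\noindent\emph{Invariance of $q$.}
Let $\phi_0$ be $\phi$ viewed as a pointed self-map of $\hM$. On $\pi_1S^+=\hpi*\langle t_1,\dots,t_l\rangle$, the map $\phi^+$ restricts to $(\phi_0)_*$ on $\hpi$, and sends $t_j$ to $u_jt_j$ for some $u_j\in\hpi$. Since $\hpi$ is a retract of $\pi_1S^+$, the map $\phi_0$ acts trivially on $\hpi/\gamma_i\hpi$, and $u_j\in\gamma_i\hpi$. Lift $u_j$ to $\tilde u_j\in\gamma_i\pi$. Let $\lambda$ be the self-map of $\M\vee V$ that is the identity on $\M$ and sends $t_j$ to $\tilde u_jt_j$. As $\hM\vee V$ is aspherical,
\[
\phi^+\simeq\widehat\lambda\circ(\phi_0\vee\Id_V).
\]
We treat the two factors in turn.

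By Proposition \ref{prop:low}(1), the maps $\iota\lambda$ and $\iota$ from $\M\vee V$ to $P_i(\M\vee V)$ are homotopic relative to $\M$. Hence $G_i(\lambda)\simeq\Id$, and $q\circ G(\lambda)\simeq G_i(\lambda)\circ q\simeq q$.

Next choose $N>\max(n,i)$, and take an $i$-trivial map $\psi\colon\M\to P_N\M$ with $\widehat\psi\simeq\iota\phi_0$ from Proposition \ref{prop:lift}. Put $G^V=G(-\vee V)$ and $G_i^V=G_i(-\vee V)$. These functors are $n$-excisive and $i$-excisive respectively. Applying (F2), then (F1), and then Theorem \ref{thm:key} for $G_i^V$, we find
\[
q\circ\Phi_n(\phi_0\vee\Id_V)\simeq q\circ G^V(\psi)\simeq G_i^V(\psi)\circ q\simeq q.
\]
This proves (2).

\smallskip\noindent\emph{The closed case.}
Let $\bp=\emptyset$. Pushing the basepoint realises all inner automorphisms, so we may represent $\phi$ by a diffeomorphism $\phi_0$ that fixes $p_0$ and acts trivially on $\hpi/\gamma_i\hpi$. Repeat the argument with $V=*$ and with the $n$-excisive functor $Z\mapsto\Phi_n(Z_+)$ in place of $\Phi_n$. In \eqref{eq:strata} the space $Y$ is replaced by $Y_+$, which affects neither excision nor the dimension count.
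\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $i=0$ the theorem holds because $F_n(S)$ is connected and $F_0(S)$ is a point. Let $i\ge1$. Dualise the map $q$ of Proposition \ref{prop:quotient} and smash with $S^{2\rho}$. By Lemma \ref{lem:duality} we obtain a map of $\fS_n$-spectra $q'$ with target $\Si_+F_n(S)$, such that
\[
\Si_+F_n(\phi)\circ q'\simeq q'.
\]
If $i\ge n$, then $q'$ is an equivalence, which proves (2).

In general the cofibre of $q'$ has cells of dimension at least $2n-(2n-i-1)=i+1$, so its homotopy groups vanish in degrees at most $i$. As $K$ is built from free cells of dimension at most $i$, every equivariant map from $\Si_+K$ to this cofibre is null. Thus $\Si_+u$ factors through $q'$, and (1) follows. \qed

\subsection{Proof of Corollary \ref{cor:main}}
The action of $\fS_n$ on $F_n(S)$ is free, so $\Si_+C\simeq(\Si_+F_n(S)\wedge X_+)_{h\fS_n}$. Part (2) is then immediate from Theorem \ref{thm:main}(2).

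For (1), let $K$ be the $i$-skeleton of an equivariant CW structure on $F_n(S)$. The map $K\times_{\fS_n}X\to C$ is $i$-connected. It is therefore surjective on $E_i$ for connective $E$, and injective on $H^i(-;A)$. By Theorem \ref{thm:main}(1), its stable homotopy class is unchanged by composition with an element of $\cJ_S(i)$. \qed

\section{Sharpness and an example}\label{sec:sharp}

\subsection{The index cannot be lowered}
For $g\ge2$ and $n\geq1$, Bianchi--Stavrou \cite{BS} show that $\cJ(n-1)$ acts nontrivially on $H_n(F_n(\M);\Z)$. So $\cJ_S(i)$ cannot in general be replaced by $\cJ_S(i-1)$ in either part of Theorem \ref{thm:main}.

\subsection{The obstruction in even degree can be nonzero}
Proposition \ref{prop:odd} makes no use of stability. The following example shows that it fails for $n=2$. In particular, Theorem \ref{thm:key} is false for the $2$-excisive space-valued functor $Y\mapsto\Map_\del(\M,P_2Y)$.

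\begin{prop}
Let $g=1$ and let $T_\del\in\cJ(2)$ be the Dehn twist about the boundary. The maps $\iota T_\del$ and $\iota$ from $\M$ to $P_2\M$ are not homotopic relative to $\del\M$.
\end{prop}
\begin{proof}
Identify $\M\simeq S^1\vee S^1$. A homotopy would extend $\iota$ over the open book $H$ with page $\M$ and monodromy $T_\del$. This $3$-manifold is a circle bundle $(a,b)\colon H\to S^1\times S^1$ of Euler number $\pm1$, where $a$ and $b$ restrict on the page to the two collapse maps. The bundle is pulled back from the Hopf fibration. Hence the product $ab$ in stable cohomotopy is a map $H\to S^3$ of degree $\pm1$ followed by $\eta$. As $H$ is parallelisable, its top cell splits off stably, and so $ab\neq0$.

Let $a',b'\colon H\to P_2(S^1\vee S^1)\to P_2S^1\to QS^1$ be induced by the two collapse maps. The natural map
\[
P_2(Z\vee Z)\to QZ\times QZ\to Q(Z\wedge Z)
\]
has $2$-excisive target and is null on $Z\vee Z$, so it is null. Thus $a'b'=0$.

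By Lemma \ref{lem:circle}, a map from a $2$-complex to $P_2S^1$ is determined by its effect on $\pi_1$. So $a'-a$ and $b'-b$ vanish on the $2$-skeleton of $H$. All four classes vanish on the $0$-skeleton, and $H$ has dimension $3$. It follows that $a'b'=ab$, a contradiction.
\end{proof}

\subsection{Some questions}\label{subsec:questions}
Our methods leave two problems open.

\begin{question}
Is the action of $\cJ(n)$ on $\Si_+F_n(\M)$ coherently trivial? That is, is the map $B\cJ(n)\to B\Aut(\Si_+F_n(\M))$ null-homotopic? Theorem \ref{thm:main} shows that it is trivial on fundamental groups.
\end{question}

\begin{question}
Does every mapping class that acts trivially on $H_*(F_n(\M);\Z)$ act trivially on $\Si_+F_n(\M)$? By \cite{LS,Stavrou}, such a class need not lie in the $n$\textsuperscript{th} Johnson subgroup, so Theorem \ref{thm:main} does not decide this.
\end{question}

\end{document}
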